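\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\def\La{\Lambda}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}
\def\fo{\mathfrak o}\def\fp{\mathfrak p}\def\fu{\mathfrak u}
\def\fH{\mathfrak H}\def\fJ{\mathfrak J}
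\def\sV{\mathsf V}\def\sW{\mathsf W}
\def\tG{\tilde G}\def\tH{\tilde H}\def\tJ{\tilde J}\def\tP{\tilde P}
\def\inn{{\rm int}}\def\ext{{\rm ext}}
\def\Fp{\mathbb F_p}

\begin{document}

\title{The comparison of $\beta$-extensions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $\beta$-extensions of a $p$-adic classical group, $p$ odd, are twisted Weil representations, however wild the stratum. We single out one which has explicit character values and is intertwined by the whole centralizer of $\beta$. We use it to extend Blondel's comparison theorem to every $\beta$-stable orthogonal decomposition, and to compute the comparison character as a product of Hilbert symbols.

\noindent\textit{Mathematics Subject Classification:} 22E50
\end{abstract}

\section*{Introduction}

Let $F$ be a non-archimedean local field whose residual characteristic $p$ is odd, and let $G^+=G^+(V)$ be the isometry group of a symplectic, orthogonal or hermitian space $V$ over $F$. Suppose that $V=Z_1\perp Z_2$, where $Z_1$ has a Lagrangian subspace $W$. Then $\GL(W)\times G^+(Z_2)$ is a Levi subgroup both of $G^+$ and of $G^+_\inn=G^+(Z_1)\times G^+(Z_2)$, and its supercuspidal representations can be induced to either group.

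The theory of types turns the two reducibility problems into computations in finite reductive groups. To do so one writes a type as $\kappa\otimes\rho$, where $\rho$ comes from a finite reductive group and $\kappa$ is a $\beta$-extension in the sense of Stevens \cite{S5}. This notion is relative. It depends on the ambient group and on an auxiliary maximal lattice sequence $\La^M$. Changing either may twist $\rho$ by a character, and the points of reducibility are sensitive to such a twist.

The main theorem of Blondel \cite[\S2.4]{Bl} compares $\beta$-extensions in $G^+$ and in $G^+_\inn$ through their Jacquet restrictions. It assumes that $Z_1$ and $Z_2$ share no simple block of the stratum, and that the lattice sequence is in Siegel position with respect to $W$ and $\La^M$. The two notions then differ by a character $\mathbf w_U^M$, the signature of a permutation of a subgroup of $J^1(\La^M)/H^1(\La^M)$. To evaluate it from its definition, one has to go through the inductive construction of these groups.

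Blondel, Henniart and Stevens \cite{BHS} went further for symplectic groups. They allow a common block, and they prove the equality of the two comparison characters that occur in their reduction to the simple case. Their characters are still given as signatures; for a study in a tame situation see \cite{Ta}. Helm, Kurinczuk, Skodlerack and Stevens \cite[Remark 6.9]{HKSS} record as open whether $\beta$-extensions can be chosen compatibly for all $\La^M$, and whether there is always one with full intertwining. Skodlerack and Ye \cite{SY} have since constructed a compatible family, over a closed chamber, on the subgroups $J^\circ$ with connected reductive quotient; they note that their method does not reach the disconnected groups. For Yu's tame construction, full intertwining is restored by the sign character of Fintzen, Kaletha and Spice \cite{FKS}, see also \cite{DF}. Fintzen and Kaletha \cite{FK} have explained that character by means of Weil indices.

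\bigskip

We prove three results, with no tameness or separability assumption on $\beta$.

The first is Theorem \ref{canonical}. For each lattice sequence $\La$ we construct an extension $\kappa_\La$ to the full group $J^+(\La)$, which is a twist of a Weil representation. If $s\in J^+(\La)$ commutes with $\beta$ and has finite order prime to $p$, then
$$\tr\kappa_\La(s)=\Gamma_\fg(s)\,\big|(J^1/H^1)^s\big|^{1/2}.$$
The sign $\Gamma_\fg(s)$ is given by a closed formula in terms of $\Ad s$ and $\operatorname{ad}\beta$, in which neither $\La$ nor the semisimple character appears. The representation $\kappa_\La$ is a $\beta$-extension relative to every $\La^M$ at once, and the whole centralizer of $\beta$ in $G^+$ intertwines it. This answers both questions of \cite{HKSS} for classical groups.

The second, Theorem \ref{comparison}, is the comparison theorem. It holds for every $\beta$-stable orthogonal decomposition $V=Z_1\perp\dots\perp Z_t$ and every lattice sequence that it splits. The summands may be anisotropic and may share simple blocks. There is one explicit map which takes $\beta$-extensions to $\beta$-extensions, whatever $\La^M$ is. The converse holds when no block is shared; Example \ref{converse} shows that it is false in general.

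The third, Theorem \ref{hilbert}, says what this map does to Jacquet restrictions. In the situation described at the start, the signature is replaced by the character
$$\mathbf w(g,m_0)=\prod_i\big({\det}_{E_i}\,g,\ \Phi^*_{Z_2}(\beta_i)\big)_{E_i}\ \big({\det}_{E_i}\,m_0,\ \Phi^*_{W}(\beta_i)\big)_{E_i}.$$
Here $(g,m_0)\in\GL(W)\times G^+(Z_2)$ commutes with $\beta$, the $E_i=F[\beta_i]$ are the simple factors of $F[\beta]$, and the brackets are quadratic Hilbert symbols. The element $\Phi^*_W(\beta_i)$ is the first non-zero Taylor coefficient at $\beta_i$ of the characteristic polynomial of $\beta$ on $W$. We also evaluate Blondel's own character $\mathbf w_U^M$ in all cases (Proposition \ref{signature}). For symplectic groups it equals $\mathbf w$.

\bigskip

There are three parts. The first shows that the Heisenberg group of a semisimple character can be put in standard form equivariantly, a point left open in \cite[\S2.3]{Bl}. This is the wild analogue of Yu's special isomorphisms \cite{Y}. We then compare the Weil representations attached to two lattice sequences. The second part constructs the sign $\Gamma$ and proves the first two theorems. The third treats Jacquet restriction and ends with examples.

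Several ideas are borrowed. Recognizing Stevens's canonical bijection by intertwining is due to Blondel \cite[\S1.2]{Bl}. The use of a spinor norm comes from \cite{FKS}, and a correction by a signature of a quotient of lattices is used in \cite{SY}. The symplectic space $\fg/\fg_E$ belongs to the orbit method, and plays a parallel role for tame groups in \cite{FK}.

\section*{Notation}

Let $V$ be a finite-dimensional $F$-space, $A=\End_F(V)$ and $\tG=A^\times$. We fix the element $\beta$ of a semisimple stratum \cite{S4}. Thus $E=F[\beta]$ is a product of fields $E_i=F[\beta_i]$, and $V=\bigoplus V^i$ accordingly. We write $\delta(X)=\beta X-X\beta$ and $B=\ker\delta$.

A \emph{sequence} is an $\fo_E$-lattice sequence $\La$ such that $[\La,n,0,\beta]$ is semisimple for some $n$. It defines lattices $\fa_r$, $\fH^1$, $\fJ^1$ in $A$, lattices $\fb_r=\fa_r\cap B$ in $B$, and groups
$$\tH^1=1+\fH^1,\qquad \tJ^1=1+\fJ^1,\qquad \tP(\La_E)=\fb_0^\times,\qquad \tJ=\tP(\La_E)\tJ^1 .$$
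We add $\La$ to the notation when needed. A prime marks the objects attached to a second sequence $\La'$. We fix semisimple characters $\tilde\theta_\La$ of the groups $\tH^1(\La)$ which are transfers of one another.

It is convenient to treat together all the groups obtained from $\tG$ by taking fixed points. Fix a closed subfield $F_0$ with $[F:F_0]$ finite and prime to $p$. Write $\fo_0,\fp_0,k_0,v_0$ for its ring of integers, maximal ideal, residue field and valuation. Let $\Omega$ be a finite group of order prime to $p$ acting on $\tG$. We assume that each element acts by $g\mapsto a(g)$ or by $g\mapsto a(g)^{-1}$, where $a$ is an $F_0$-linear automorphism, respectively anti-automorphism, of $A$. It acts on $A$ by the derivative $a$, respectively $-a$, and we assume that it fixes $\beta$. Put
$$G^+=\tG^\Omega,\qquad G_E^+=G^+\cap B,\qquad \fg=A^\Omega,\qquad\fg_E=\fg\cap B .$$
The form $f(X,Y)=\tr_{F/F_0}\tr(XY)$ is $\Omega$-invariant, so it is non-degenerate on $\fg$.

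A sequence is \emph{stable} if $\Omega$ preserves $\fb_0$, $\fH^1$, $\fJ^1$ and $\tilde\theta_\La$. In that case $H^1$, $J^1$, $P^+(\La_E)$, $P_1(\La_E)$ and $J^+$ denote the fixed points of $\Omega$ in $\tH^1$, $\tJ^1$, $\tP(\La_E)$, $1+\fb_1$ and $\tJ$. We write $\theta_\La$ for the restriction of $\tilde\theta_\La$ to $H^1$.

In the \emph{classical case}, $V$ carries a non-degenerate hermitian or skew-hermitian form relative to an involution of $F$ (possibly trivial) with fixed field $F_0$. The group $\Omega$ is generated by $g\mapsto\bar g^{-1}$, and it fixes $\tilde\theta_\La$ for self-dual $\La$. We then use only self-dual sequences, normalized so that $\La(1-r)$ is the dual of $\La(r)$; they are stable. The stratum is \emph{skew} if every $V^i$ is non-degenerate. This is assumed in \cite{Bl}, but we need it only in \S\ref{secsign}.

Other examples are the trivial group $\Omega$, the group which defines $G_\inn^+$ in \S\ref{seccomp}, and the group of order $4$ which cuts out a quaternionic form inside a general linear group over the unramified quadratic extension, as in \cite{Sk}. We match our construction with the existing definition of $\beta$-extensions only in the classical case.

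For a subspace $W$, put $\gr_rW=(\La(r)\cap W)/(\La(r+1)\cap W)$. Let $e$ be the period of $\La$ over $F$ and $e_i$ that of $\La\cap V^i$ over $E_i$. In the classical case $\La$ is \emph{maximal} if $\fb_0$ is a maximal self-dual order. This means that the integers $r$ with $\gr_rV^i\ne0$ satisfy $r\equiv-r\pmod{e_i}$ if $V^i$ is non-degenerate, and form one class modulo $e_i$ otherwise.

An element is \emph{tame} if it has finite order prime to $p$. A character is \emph{quadratic} if its square is trivial. For an automorphism $g$ of a finite $\Fp$-space $Y$, we write $\sgn(g|Y)$ for the Legendre symbol of $\det g$. It is also the signature of the permutation $g$ of $Y$.

\section{Some properties of semisimple characters}

\subsection{Known facts}\label{facts}

Apart from the definition of $\beta$-extensions, recalled in \S\ref{seclink}, we use the following properties. They all concern $\tG$.

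\begin{description}
\item[(F1)] \cite[\S3]{S4} The lattices $\fH^1$ and $\fJ^1$ are $\fb_0$-bimodules. One has $\fb_1\subset\fH^1\subset\fJ^1\subset\fa_1$ and $\fJ^1\fJ^1\subset\fH^1$. The group $\tJ$ normalizes $\tilde\theta_\La$, and $\langle x,y\rangle=\tilde\theta_\La(xyx^{-1}y^{-1})$ is a non-degenerate alternating form on the $\Fp$-space $\tilde\sV=\tJ^1/\tH^1\simeq\fJ^1/\fH^1$.

\item[(F2)] \cite[(3.1.16)]{BK}, \cite[Lemma 3.17]{S4} For $X\in A$, one has $\tr(\delta(X)\fH^1)\subset\fp_F$ if and only if $X\in\fJ^1+B$. This is the exactness at $(\fH^1)^*$ of the sequence $\fJ^1\to(\fH^1)^*\to\fb_0$ given by $\delta$ and a tame corestriction.

\item[(F3)] \cite[Proposition 3.26]{S4} Any two characters $\tilde\theta_\La$, $\tilde\theta_{\La'}$ agree where both are defined. Conjugation by $g\in B^\times$ takes $\tilde\theta_\La$ to $\tilde\theta_{g\La}$.

\item[(F4)] \cite[\S\S5.1--5.2]{S5}, \cite[\S2]{KS} Let $V=\bigoplus W_a$ be a decomposition into $\beta$-stable subspaces which splits $\La$. The diagonal blocks of $\fH^1$ and $\fJ^1$ are the lattices $\fH^1$ and $\fJ^1$ of the pairs $(\beta|W_a,\La\cap W_a)$, and $\tilde\theta_\La$ restricts to a semisimple character on each block. These objects depend only on the affine class of the lattice sequence.
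\end{description}

We often use two standard facts on a finite group $\Sigma$ of order prime to $p$ acting on a group with a $\Sigma$-stable pro-$p$ subgroup $K$. First, every $\Sigma$-stable coset of $K$ contains a fixed point. Second,
\begin{equation}\label{coprime}
\text{a $\Sigma$-invariant character of $K$ which is trivial on $K^\Sigma$ is trivial.}
\end{equation}
For stable $\La$, the first fact gives $J^+=P^+(\La_E)J^1$ and identifies $\sV_\La=J^1/H^1$ with the non-degenerate subspace $\tilde\sV^\Omega$. So $J^1$ has a unique irreducible representation $\eta_\La$ containing $\theta_\La$.

Now let $\sW$ be a finite $\Fp$-space with a non-degenerate alternating form $\langle\ ,\ \rangle$ valued in $\mu_p$. Up to isomorphism there is one irreducible system of operators with
$$\rho(v)\rho(v')=\langle v,v'\rangle^{1/2}\rho(v+v')\qquad(v,v'\in\sW),$$
the square root being taken in $\mu_p$. The Weil representation $\omega$ of $\Sp(\sW)$ acts on the same space, and $\omega(g)\rho(v)\omega(g)^{-1}=\rho(gv)$. It has the following properties \cite{G,H,Th}.

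\begin{description}
\item[(W1)] Orthogonal sums give tensor products, and the opposite form gives the contragredient.
\item[(W2)] If $R$ is Lagrangian, each character of $R$ occurs once in $\rho|_R$. If $gR=R$, then $\omega(g)$ acts on the $R$-fixed line by $\sgn(g|R)$.
\item[(W3)] If $s$ is tame and $\sW_s=(1-s)\sW$ has dimension $2d$, then
$$\tr\omega(s)=\Big(\frac{-1}p\Big)^{d}\sgn(1-s|\sW_s)\,|\sW^s|^{1/2}.$$
\end{description}

A \emph{frame} is a decomposition of $V$ into subspaces each of which is an $E_i$-line in some $V^i$. Any two sequences are split by a common frame. Given a frame, let $\tilde M$ be the group of block diagonal elements of $\tG$, and let $\Sigma$ be the group of elements acting by $\pm1$ on each line. Then $\tilde M$ is the centralizer of $\Sigma$, and $\Sigma\subset\tP(\La_E)$ whenever the frame splits $\La$.

\begin{Lemma}\label{frames}
\begin{enumerate}
\item If a frame splits $\La$ and $\La'$, then $\tH^1\cap\tilde M=\tH'^1\cap\tilde M$.
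\item For all $\La$, $\La'$ one has $B\cap(\fa_1+\fa_1')=\fb_1+\fb_1'$.
\item The group of $g\in B^\times$ with all $\det_{E_i}(g|V^i)\in\fo_{E_i}^\times$ has a character $\theta_E$ of $p$-power order which agrees with $\tilde\theta_\La$ on $1+\fb_1(\La)$ for every $\La$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) An $E_i$-line carries only one affine class of $\fo_{E_i}$-lattice sequences, so (F4) applies.

(ii) Take a common frame. All the modules involved are the direct sums of their components in the spaces $\Hom_F(\ell_1,\ell_2)$, for $\ell_1,\ell_2$ lines of the frame. An $E_i$-norm on a line is unique up to a scalar. So the components of $\fa_1$ and $\fa_1'$ are balls for the same operator norm. One contains the other, and the equality follows.

(iii) Take a frame splitting $\La$ and a line $\ell\subset V^i$ in it. Let $1+\fp_{E_i}$ act by scalars on $\ell$ and trivially on the other lines, and let $\chi_i$ be the restriction of $\tilde\theta_\La$ to this group. The group $B^\times$ is transitive on frames with a marked line in $V^i$, so by (F3) $\chi_i$ depends only on $i$. Extend it to $\fo_{E_i}^\times$, trivially on the tame elements, and put $\theta_E=\prod\chi_i\circ\det_{E_i}$. The character $\tilde\theta_\La/\theta_E$ of $1+\fb_1$ is $\Sigma$-invariant and trivial on diagonal elements. It is trivial by (\ref{coprime}).
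\end{proof}

\subsection{Invariant sections}

A \emph{section} is a function $\hat\theta:\tJ^1\to\mathbb C^\times$ which extends $\tilde\theta_\La$ and satisfies
$$\hat\theta(xy)=\hat\theta(x)\hat\theta(y)\langle x,y\rangle^{1/2}.$$

\begin{Proposition}\label{section}
For every sequence $\La$ there is a section invariant under conjugation by $\tP(\La_E)$.
\end{Proposition}

The proof rests on a vanishing lemma.

\begin{Lemma}\label{H1}
Let $\mathcal A$ be a finite semisimple $\Fp$-algebra and $Y$ a finite $\mathcal A$-bimodule, on which $\mathcal A^\times$ acts by conjugation. Then $H^1(\mathcal A^\times,Y)=0$.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is simple. The central units of $\mathcal A$ form a group of order prime to $p$, and their fixed space is a sub-bimodule. If it is zero we are done. Otherwise it is $Y$. As $p$ is odd, the central units span the centre, which therefore acts in the same way on both sides. So $Y$ is one of the simple factors $M_m(k)$ of $\mathcal A$.

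Let $c$ be a cocycle. The upper triangular subgroup of $\mathcal A^\times$ has index prime to $p$, so it is enough to trivialize $c$ on it. The diagonal subgroup $T$ has order prime to $p$, so we may assume $c|_T=0$. Then $c(tut^{-1})=t\cdot c(u)$ for $t\in T$.

Let $u$ be an elementary matrix in a factor other than $Y$. A sign change in that factor inverts $u$, and both act trivially on $Y$. Hence $c(u)=c(u^{-1})=-c(u)$, and $c(u)=0$.

Now let $u(a)=1+a\,\mathsf e_{ij}\in M_m(k)$, where $j=i+1$ and the $\mathsf e_{ij}$ are the matrix units. The sign changes in positions other than $i,j$ fix $c(u(a))$, so
$$c(u(a))=\alpha(a)\mathsf e_{ij}+d(a)+\alpha'(a)\mathsf e_{ji}$$
with $d(a)$ diagonal. Equivariance under $T$ gives, for $a\neq0$,
$$\alpha(a)=a\,\alpha(1),\qquad d(a)=d(1),\qquad \alpha'(a)=a^{-1}\alpha'(1).$$
The cocycle relation shows that $\alpha'$ is additive. Taking $a=2$ gives $3\alpha'(1)=0$. If $p=3$ we also have
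$$0=c(u(1)^3)=(\Ad u(1)-1)^2c(u(1))=-2\alpha'(1)\mathsf e_{ij}.$$
So $\alpha'=0$ in all cases. Then $d$ is additive, and $d(-1)=d(1)$ forces $d=0$.

The coboundary of a diagonal matrix $h$ vanishes on $T$ and takes the value $a(h_j-h_i)\mathsf e_{ij}$ at $u(a)$. Subtracting a suitable one makes $\alpha=0$ for all $i$ at once. Then $c$ vanishes on a generating set of the triangular subgroup.
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
Push $\tJ^1$ out along $\tilde\theta_\La$ to a central extension of $\tilde\sV$ by $\mathbb C^\times$. The law $x*y=\langle x,y\rangle^{-1/2}xy$ makes this extension an abelian group. Sections correspond to its characters which are the identity on $\mathbb C^\times$. So sections exist, and they form a torsor under $\Hom(\tilde\sV,\mu_p)\simeq\tilde\sV$.

Conjugation by $\tH^1$ fixes every section. The obstruction to an invariant section therefore lies in $H^1((\fb_0/\fb_1)^\times,\tilde\sV)$. By (F1), $\tilde\sV$ is a $\fb_0/\fb_1$-bimodule, and Lemma \ref{H1} applies.
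\end{proof}

Fix an invariant section $\hat\theta$, and let $\La$ be stable. We can realize $\eta_\La$ as $j\mapsto\hat\theta(j)\rho(j)$, where $\rho$ is attached to $\sV_\La$. Let $\omega_\La$ be the pull-back of the Weil representation by $P^+(\La_E)\to\Sp(\sV_\La)$. Invariance of $\hat\theta$ gives
\begin{equation}\label{normalize}
\omega_\La(g)\,\eta_\La(j)\,\omega_\La(g)^{-1}=\eta_\La(gjg^{-1})\qquad(g\in P^+(\La_E),\ j\in J^1).
\end{equation}
Keeping $\eta_\La$ fixed, another invariant section replaces $\rho$ by its conjugate under some $\rho(v)$, with $v$ fixed by $P^+(\La_E)$. This operator commutes with $\omega_\La$. So $\omega_\La$ does not depend on the choice of $\hat\theta$.

\subsection{Changing the lattice sequence}\label{change}

For a lattice $L$ in an $F_0$-space with a non-degenerate symmetric or alternating form, let $L^\perp$ be the set of vectors pairing with $L$ into $\fp_0$. Give $A/B$ the non-degenerate alternating form $f(\delta X,Y)$, and let $L_\La$ be the image of $\fJ^1$. Since $F/F_0$ is tame, (F2) says that $L_\La^\perp$ is the image of $\fH^1$. As $\fJ^1\cap B=\fb_1\subset\fH^1$, we get
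\begin{equation}\label{lattice}
\tilde\sV\simeq L_\La/L_\La^\perp .
\end{equation}
This isomorphism is equivariant under $\tP(\La_E)$, and under $\Omega$ if $\La$ is stable.

\begin{Proposition}\label{line}
Let $\La,\La'$ be stable. Put $C=P^+(\La_E)\cap P^+(\La'_E)$ and $K=J^1\cap J'^1$. Give $\sV\oplus\sV'$ the opposite form on the first summand and the usual one on the second.
\begin{enumerate}
\item $J^+\cap J'^+=CK$.
\item The image $R$ of $K$ in $\sV\oplus\sV'$ is Lagrangian.
\item $\Hom_K(\eta,\eta')$ is a line. For $T$ in it and $g\in C$,
$$\omega'(g)\,T\,\omega(g)^{-1}=\sgn(g|R)\,T .$$
\end{enumerate}
\end{Proposition}

In the classical case, the fact that this space is a line is due to Kurinczuk and Stevens \cite[Theorem C]{KS}. What we need is the action of $C$ on it.

\begin{proof}
Write $\tilde C,\tilde K,\tilde R$ for the same objects in $\tG$.

(i) Let $g=b+X=b'+X'$, with $b\in\fb_0^\times$, $X\in\fJ^1$, and likewise for $b',X'$. By Lemma \ref{frames}(ii), $b-b'=u-u'$ with $u\in\fb_1$ and $u'\in\fb_1'$. Then $c=b-u=b'-u'$ lies in $\tilde C$, and $c^{-1}g\in\tilde K$. The elements $c$ with these two properties form a coset of the pro-$p$ group $\tilde C\cap\tilde K$. If $\Omega$ fixes $g$, this coset is $\Omega$-stable and contains a fixed point.

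(ii) The subspace $\tilde R$ is isotropic by (F3). Put $L=L_\La$ and $L'=L_{\La'}$. Lemma \ref{frames}(ii) shows, as in (i), that $\fJ^1\cap\fJ'^1$ maps onto $L\cap L'$. Hence
$$|\tilde R|=(L\cap L':L^\perp\cap L'^\perp)=(L+L':L^\perp+L'^\perp),$$
the second equality by duality. The product of these two indices is $(L:L^\perp)(L':L'^\perp)$, so $\tilde R$ is Lagrangian. Therefore $R=\tilde R^\Omega$ is Lagrangian in the fixed space of $\Omega$.

(iii) By (F3), $\nu=\hat\theta'/\hat\theta$ is a character of $\tilde K$, trivial on $\tH^1\cap\tH'^1$. It is invariant under $\tilde C$, which contains the group $\Sigma$ of a common frame. The $\Sigma$-fixed points of $\tJ^1\cap\tH'^1$ lie in $\tH^1\cap\tH'^1$, by Lemma \ref{frames}(i). So $\nu$ is trivial on $\tJ^1\cap\tH'^1$ by (\ref{coprime}). By symmetry it is trivial on $\tH^1\cap\tJ'^1$.

Put $N=R\cap\sV$ and $N'=R\cap\sV'$. We have shown that $\nu$ defines a $C$-invariant character of $R/(N\oplus N')$. As $R$ is Lagrangian, projection to $\sV$ identifies this quotient with $N^\perp/N$, where $N^\perp$ is the orthogonal of $N$ in $\sV$. So there is $v\in N^\perp$ such that
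$$\nu(r)=\langle v,r\rangle\quad(r\in R),\qquad gv-v\in N\quad(g\in C).$$

By (W1), the space $\Hom_{\mathbb C}(\eta,\eta')$ carries the operators $\boldsymbol\rho$ and the Weil representation $\boldsymbol\omega$ of $\sV\oplus\sV'$. An element $k\in K$ acts on it by $\nu(k)\boldsymbol\rho(k)$. Let $T_0$ span the $R$-fixed line of $\boldsymbol\rho$. By (W2), the $K$-fixed space is the line spanned by $T=\boldsymbol\rho(v)T_0$. For $g\in C$, the vector $gv-v$ lies in $R$ and is orthogonal to $v$. Thus
$$\boldsymbol\omega(g)T=\sgn(g|R)\,\boldsymbol\rho(gv)T_0=\sgn(g|R)\,\boldsymbol\rho(v)\boldsymbol\rho(gv-v)T_0=\sgn(g|R)\,T.\qedhere$$
\end{proof}

\section{A normalized Weil representation}

\subsection{Signs attached to lattices}

Let $C$ be a compact subgroup of $\tG$. Each element of $C$ is the product of a tame element and a pro-$p$ element of $C$. So a quadratic character of $C$ is determined by its values on tame elements.

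We work in the Grothendieck group of finite abelian $p$-groups with a continuous action of $C$. It is also the Grothendieck group of finite $\Fp[C]$-modules, and duality is written $Y\mapsto Y^\vee$. Fix $\zeta\in\mathbb C$ with $\zeta^2=(\frac{-1}p)$. For an $\Fp[C]$-module $Y$ and a tame $s\in C$, put $Y_s=(1-s)Y$ and
$$\tau(Y,s)=\zeta^{\dim_{\Fp}Y_s}\,\sgn(1-s|Y_s).$$
Both $\tau(Y,s)$ and $\sgn(g|Y)$ extend multiplicatively to the Grothendieck group. From $1-s^{-1}=-s^{-1}(1-s)$ we get
\begin{equation}\label{hyperbolic}
\tau(Y+Y^\vee,s)=\sgn(s|Y).
\end{equation}
Property (W3) now reads $\tr\omega(s)=\tau(\sW,s)|\sW^s|^{1/2}$.

Let $C$ act continuously on a finite-dimensional $F_0$-space $X$. Two $C$-stable lattices define a class $[L:L']=L/(L\cap L')-L'/(L\cap L')$, and $[L:L']+[L':L'']=[L:L'']$. Suppose that $C$ preserves a non-degenerate symmetric or alternating form. Then $[L:L']^\vee=[L'^\perp:L^\perp]$. Call $L$ \emph{good} if it is $C$-stable and $\fp_0L\subset L^\perp\subset L$. In that case $\bar L=L/L^\perp$ is a $k_0$-space with a non-degenerate form.

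\begin{Lemma}\label{good}
\begin{enumerate}
\item Good lattices exist.
\item If $L$ and $L'$ are good, then $\bar L-\bar L'$ has the form $\Delta+\Delta^\vee$.
\item If $L$ is good and $X$ has a $C$-stable Lagrangian, then $\bar L$ has the form $\Delta+\Delta^\vee$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Take $L$ maximal among the $C$-stable lattices on which the form is integral. Put $L^\#=\fp_0^{-1}L^\perp\supset L$, and let $n\ge0$ be minimal with $\fp_0^nL^\#\subset L$. If $n\ge2$, the form is integral on the larger lattice $L+\fp_0^{n-1}L^\#$. So $n\le1$.

(ii) Take $\Delta=[L:L']$.

(iii) Let $Y$ be the Lagrangian. The images of $L$ and $L^\perp$ in $X/Y$ are dual to $L^\perp\cap Y$ and $L\cap Y$. Take $\Delta=[L\cap Y:L^\perp\cap Y]$.
\end{proof}

Put $\zeta_0=\zeta^{[k_0:\Fp]}$. A non-degenerate symmetric form on an $F_0$-space $X$ can be diagonalized with entries $a_j$ of valuation $0$ or $1$. Put
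$$\gamma(X)=\prod_{v_0(a_j)=0}\zeta_0\Big(\frac{a_j}{k_0}\Big),$$
where the symbol is the quadratic character of $k_0^\times$. By Springer's theorem this defines a character of the Witt group of $F_0$. It is a Weil index.

Let $L$ be a good lattice for such a form, and $s\in C$ tame. The quadratic space $\bar L_s$ is the reduction of the unit part of a diagonalization of $(1-s)X$. By the formula of Wall and Zassenhaus \cite{Z}, the spinor norm of $s$ on $\bar L$ is the square class of $\det(1-s|\bar L_s)$ times the Gram determinant of $\bar L_s$. Here the reflection in a vector $x$ is given the spinor norm $2(x,x)$. Let $\operatorname{sn}(\,\cdot\,|\bar L)$ be the resulting quadratic character of $C$. Then
\begin{equation}\label{spinor}
\tau(\bar L,s)=\operatorname{sn}(s|\bar L)\ \gamma\big((1-s)X\big).
\end{equation}

\subsection{A sign attached to $\beta$}

Let $s\in G_E^+$ be tame. Let $X\subset\fg$ be an $F_0$-subspace, non-degenerate for $f$ and stable under $\delta$ and $\Ad s$. Let $X(s)$ be the largest stable subspace on which both $\delta$ and $1-\Ad s$ are bijective; it is again non-degenerate. The algebra generated by $\Ad s$ on $X(s)$ is a product of unramified fields $F_\lambda=F_0[\lambda]$, where $\lambda\ne1$ is the image of $\Ad s$. Write $X(s)=\bigoplus X_\lambda$ accordingly.

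\begin{Definition}\label{Gamma}
$\displaystyle\quad\Gamma_X(s)=\gamma\big(X(s)\big)\ \zeta_0^{-v_0(\det(\delta|X(s)))}\ \prod_\lambda\big(1-\lambda,\ {\det}_{F_\lambda}(\delta|X_\lambda)\big)_{F_\lambda}.$
\end{Definition}

This is multiplicative in orthogonal sums, and $\Gamma_\fg$ is invariant under conjugation by $G_E^+$.

We rewrite it in terms of lattices. Let $X\subset A$ be any subspace stable under $\delta$ and under a compact group $C\subset B^\times$. Choose a $C$-stable lattice $L$ in the part of $X$ where $\delta$ is bijective, and put
$$D(X)=[L:\delta L].$$
This does not depend on $L$, because $[\delta L:\delta L']=[L:L']$. For $C=\langle s\rangle$, the class $D(X_\lambda)$ is that of the residue field of $F_\lambda$, multiplied by the valuation of $\det_{F_\lambda}(\delta|X_\lambda)$. Since $1-\lambda$ is a unit,
\begin{equation}\label{GammaD}
\Gamma_X(s)=\gamma\big(X(s)\big)\,\tau\big(D(X),s\big)^{-1}.
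\end{equation}

Suppose now that $X$ is non-degenerate for $f$ and that $\delta$ is bijective on $X$. Let $L_1$ be good for the alternating form $f(\delta\,\cdot\,,\cdot)$, and let $L_2$ be good for $f$. Write $*$ for duality with respect to $f$, so that $L_1^\perp=\delta^{-1}L_1^*$. Then
$$\bar L_1=[L_1:L_2]+[L_2:L_2^*]+[L_2^*:L_1^*]+[L_1^*:\delta^{-1}L_1^*],$$
that is,
\begin{equation}\label{key}
\bar L_1=\bar L_2-D(X)+\Delta+\Delta^\vee,\qquad\Delta=[L_1:L_2].
\end{equation}

\begin{Proposition}\label{epsilon}
For each stable $\La$ there is a unique quadratic character $\varepsilon_\La$ of $P^+(\La_E)$ such that
$$\varepsilon_\La(s)\,\tau(\sV_\La,s)=\Gamma_\fg(s)$$
for all tame $s\in P^+(\La_E)$. In particular $\Gamma_\fg(s)=\pm1$ for such $s$.
\end{Proposition}

\begin{proof}
Take $C=P^+(\La_E)$. By (\ref{lattice}), $L_\La^\Omega$ is a good lattice in the symplectic space $\fg/\fg_E=(A/B)^\Omega$, with quotient $\sV_\La$. By Lemma \ref{good}(ii) and (\ref{hyperbolic}), we may replace it by any other good lattice.

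The Fitting decomposition $A=A_{\rm nil}\oplus A_{\rm bij}$ of $\delta$ gives an orthogonal sum
$$\fg/\fg_E=(A_{\rm nil}/B)^\Omega\perp X,\qquad X=A_{\rm bij}^\Omega .$$
We take the sum of a good lattice $L_0$ in the first summand and a good lattice $L_1$ in $X$.

We claim that the first summand has a $C$-stable Lagrangian. The $\beta_i$ have distinct minimal polynomials, so $A_{\rm nil}$ is the sum of its intersections $A^i_{\rm nil}$ with the $\End_F(V^i)$. Now $\End_F(V^i)$ is free over $E_i\otimes_FE_i$. This algebra is the quotient of $E_i[T]$ by the minimal polynomial of $\beta_i$, and $\delta$ acts as $\beta_i-T$. So all the Jordan blocks of $\delta$ on $A^i_{\rm nil}$ have the same size, the inseparable degree of $E_i/F$. It is odd, say $2a_i+1$. Since $\delta$ is skew for $f$, the image of $\bigoplus\delta^{a_i}A^i_{\rm nil}$ in $A_{\rm nil}/B$ is isotropic. It has half the dimension and is stable under $B^\times$ and $\Omega$. Its $\Omega$-fixed points are the required Lagrangian.

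By Lemma \ref{good}(iii) and (\ref{hyperbolic}), $s\mapsto\tau(\bar L_0,s)$ is therefore the restriction of a quadratic character. Next choose $L_2\subset X$ good for $f$. Combining (\ref{key}) with (\ref{hyperbolic}), (\ref{spinor}) and (\ref{GammaD}) gives
$$\tau(\bar L_1,s)=\sgn(s|\Delta)\,\operatorname{sn}(s|\bar L_2)\,\Gamma_\fg(s).$$
This proves existence, and uniqueness is clear. Finally $\tau(\sV_\La,s)=\pm1$, because $(1-s)\sV_\La$ has even dimension.
\end{proof}

\subsection{The link with $\beta$-extensions}\label{seclink}

We recall Stevens's definitions in the classical case. See \cite[Proposition 3.7 and \S4]{S5} or \cite[\S1.1]{Bl}, and \cite[\S2]{MS} when the stratum is not skew.

Suppose that $\fb_0\subset\fb_0'$. There is an extension $\eta(\La,\La')$ of $\eta_{\La'}$ to $P_1(\La_E)J^1(\La')$, which depends on $\La$ only through $\fb_0$. There is also a \emph{canonical bijection} $\mathfrak B$ from the extensions of $\eta_\La$ to $J^+(\La)$ onto the extensions of $\eta(\La,\La')$ to $P^+(\La_E)J^1(\La')$. It commutes with twisting by characters of $P^+(\La_E)/P_1(\La_E)$.

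When $\fa_0\subset\fa_0'$, they are characterized as follows. Put $P_1(\La)=G^+\cap(1+\fa_1)$. Then $\eta_\La$ and $\eta(\La,\La')$ induce the same irreducible representation of $P_1(\La)$, while $\kappa$ and $\mathfrak B(\kappa)$ induce the same irreducible representation of $P^+(\La_E)P_1(\La)$. One can always arrange $\fa_0\subset\fa_0'$ by changing $\La$ without changing $\fb_0$. The general $\mathfrak B$ is a composite of these special bijections and their inverses, along a chain of sequences from $\La$ to $\La'$ in which all but the last have the same order $\fb_0$.

Let $\La^M$ be maximal. An extension of $\eta_{\La^M}$ to $J^+(\La^M)$ is a \emph{$\beta$-extension} if it extends $\eta(\La^m,\La^M)$, where $\fb_0(\La^m)$ is a minimal self-dual order in $\fb_0(\La^M)$. The $\beta$-extensions are the twists of any one of them by the characters of $P^+(\La^M_E)$ of order prime to $p$. If $\fb_0(\La)\subset\fb_0(\La^M)$, an extension $\kappa$ of $\eta_\La$ is a \emph{$\beta$-extension relative to $\La^M$} when $\mathfrak B(\kappa)$ is the restriction of a $\beta$-extension of $\eta_{\La^M}$.

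Return to a general $\Omega$. For stable $\La$ define
\begin{equation}\label{kappa}
\kappa_\La(gj)=\theta_E(g)\,\varepsilon_\La(g)\,\omega_\La(g)\,\eta_\La(j)\qquad(g\in P^+(\La_E),\ j\in J^1).
\end{equation}
On $P^+(\La_E)\cap J^1=P_1(\La_E)$, both $\varepsilon_\La$ and $\omega_\La$ are trivial and $\theta_E=\theta_\La$. Together with (\ref{normalize}), this shows that $\kappa_\La$ is a representation of $J^+$ extending $\eta_\La$.

\begin{Theorem}\label{canonical}
Let $\La$, $\La'$ be stable sequences.
\begin{enumerate}
\item For tame $s\in P^+(\La_E)$ one has $\tr\kappa_\La(s)=\Gamma_\fg(s)\,|\sV_\La^s|^{1/2}$.
\item Every element of $G_E^+$ intertwines $\kappa_\La$ with $\kappa_{\La'}$.
\item In the classical case, if $\fb_0\subset\fb_0'$, then $\mathfrak B(\kappa_\La)$ is the restriction of $\kappa_{\La'}$. For every maximal $\La^M$ with $\fb_0(\La)\subset\fb_0(\La^M)$, the $\beta$-extensions of $\eta_\La$ relative to $\La^M$ are exactly the $\xi\kappa_\La$, where $\xi$ is the restriction of a character of $P^+(\La^M_E)$ of order prime to $p$.
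\end{enumerate}
\end{Theorem}

\begin{proof}
(i) We have $\theta_E(s)=1$. Apply (W3) and Proposition \ref{epsilon}.

(ii) Conjugation by $g\in G_E^+$ takes $\kappa_{\La'}$ to $\kappa_{g\La'}$, by (F3) and the invariance of $\Gamma_\fg$. As $\La'$ is arbitrary, it suffices to treat $g=1$. We use the notation of Proposition \ref{line}. Through $\kappa_\La$ and $\kappa_{\La'}$, the group $C$ acts on the line $\Hom_K(\eta,\eta')$ by the quadratic character $\varepsilon_\La\varepsilon_{\La'}\sgn(\,\cdot\,|R)$. Since $R$ is Lagrangian, $\sV+\sV'=R+R^\vee$ in the Grothendieck group. By (\ref{hyperbolic}), the value of this character at a tame $s$ is
$$\varepsilon_\La(s)\tau(\sV,s)\cdot\varepsilon_{\La'}(s)\tau(\sV',s)=\Gamma_\fg(s)^2=1 .$$
So the line is fixed by $CK=J^+\cap J'^+$.

(iii) Suppose first that $\fa_0\subset\fa_0'$. Induce to $P_1(\La)$ both $\eta_\La$ and the restriction of $\kappa_{\La'}$ to $P_1(\La_E)J^1(\La')$. By (ii) and Frobenius reciprocity, the two induced representations have a common constituent. The first is irreducible. They have the same dimension, because $\dim\kappa_{\La'}=\dim\eta(\La,\La')$. So they are isomorphic, and $\kappa_{\La'}$ extends $\eta(\La,\La')$.

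The same argument in $P^+(\La_E)P_1(\La)$ shows that $\kappa_{\La'}$ extends $\mathfrak B(\kappa_\La)$. Composing along a chain removes the assumption on $\fa_0$. In particular $\kappa_{\La^M}$ is a $\beta$-extension, and $\kappa_\La$ is a $\beta$-extension relative to $\La^M$. The others are obtained by twisting.
\end{proof}

\begin{Remark}
The traces in (i) do not vanish. So, for any $\La^M$ as in (iii), $\kappa_\La$ is the only $\beta$-extension relative to $\La^M$ which satisfies (i). The determinant of $\varepsilon_\La\kappa_\La$ has $p$-power order. For maximal $\La$, this twist is therefore the $p$-primary $\beta$-extension of \cite{BHS}.
\end{Remark}

\subsection{The comparison theorem}\label{seccomp}

Let $\Omega\subset\Omega_\inn$ be two groups as in the Notation, and let $\La$ be stable for $\Omega_\inn$. The subscript ``int'' marks the objects attached to $\Omega_\inn$. Taking orthogonal complements, write
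$$\fg=\fg_\ext\perp\fg_\inn,\qquad\sV=\sV_\ext\perp\sV_\inn .$$
Then $\rho=\rho_\ext\otimes\rho_\inn$, and $\eta(j)=1\otimes\eta_\inn(j)$ for $j\in J^1_\inn$. The group $P_\inn^+(\La_E)$ preserves $\sV_\ext$. Let $\omega_\ext$ be the pull-back of the Weil representation of that space, and put
$$\mathbb W=\varepsilon_\La\,\varepsilon_{\La,\inn}\,\omega_\ext .$$
By (W1) and (\ref{kappa}), $\kappa_\La(g)=\mathbb W(g)\otimes\kappa_{\La,\inn}(g)$ for $g\in P^+_\inn(\La_E)$.

Every extension $\kappa$ of $\eta$ to $J^+$ is $\xi\kappa_\La$ for a unique character $\xi$ of $P^+(\La_E)/P_1(\La_E)$. Hence there is a unique extension $\Int(\kappa)$ of $\eta_\inn$ to $J^+_\inn$ such that
\begin{equation}\label{Int}
\kappa(g)=\mathbb W(g)\otimes\Int(\kappa)(g)\qquad(g\in P_\inn^+(\La_E)),
\end{equation}
namely $\xi\kappa_{\La,\inn}$.

The main example is the classical case with an orthogonal decomposition $V=Z_1\perp\dots\perp Z_t$ into $\beta$-stable subspaces which splits $\La$. Let $\Omega_\inn$ be generated by $\Omega$ and the conjugations by elements acting as $\pm1$ on each $Z_a$. Then $G_\inn^+=\prod G^+(Z_a)$. Let $\La^M$ be maximal with $\fb_0(\La)\subset\fb_0(\La^M)$. The projections onto the $Z_a$ lie in $\fb_0(\La^M)$, so the decomposition splits $\La^M$. Each $\La^M\cap Z_a$ is maximal, by the criterion recalled in the Notation. A $\beta$-extension for $G_\inn^+$ relative to $\La^M$ means a tensor product of $\beta$-extensions relative to the $\La^M\cap Z_a$.

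\begin{Theorem}\label{comparison}
\begin{enumerate}
\item For any $\Omega\subset\Omega_\inn$, one has $\Int(\kappa_\La)=\kappa_{\La,\inn}$, and
$$\tr\mathbb W(s)=\Gamma_{\fg_\ext}(s)\,|\sV_\ext^s|^{1/2}\qquad(s\in P_\inn^+(\La_E)\ \text{tame}).$$
\item In the classical case, let $V=Z_1\perp\dots\perp Z_t$ be any $\beta$-stable orthogonal decomposition which splits $\La$. Then $\Int(\kappa_\La)=\bigotimes_a\kappa_{\La\cap Z_a}$. For every maximal $\La^M$ with $\fb_0(\La)\subset\fb_0(\La^M)$, if $\kappa$ is a $\beta$-extension relative to $\La^M$, then so is $\Int(\kappa)$. The $\beta$-extensions so obtained are the twists of $\bigotimes_a\kappa_{\La\cap Z_a}$ by the characters of order prime to $p$ of the whole group $P^+(\La^M_E)$.
\item If moreover each $Z_a$ is a sum of some of the $V^i$, then $\Int$ is a bijection, and $\kappa$ is a $\beta$-extension relative to $\La^M$ if and only if $\Int(\kappa)$ is.
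\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The first assertion was shown above. The second follows from (W3), Proposition \ref{epsilon} for the two groups, and the multiplicativity of $\tau$ and $\Gamma$.

(ii) By (F4), the groups and the character attached to $\Omega_\inn$ are the products of those attached to the $\La\cap Z_a$. On each block, an invariant section restricts to an invariant section, and $\theta_E$ restricts to the corresponding character of Lemma \ref{frames}(iii). So (W1) and the multiplicativity of $\tau$ and $\Gamma$ give $\kappa_{\La,\inn}=\bigotimes_a\kappa_{\La\cap Z_a}$.

Apply Theorem \ref{canonical}(iii) to $V$ and to each $Z_a$. Relative to $\La^M$, the $\beta$-extensions for $G^+$ are the $\xi\kappa_\La$, and those for $G^+_\inn$ are the $\xi\kappa_{\La,\inn}$. Here $\xi$ runs over the characters of order prime to $p$ of $P^+(\La^M_E)$ in the first case, and of its subgroup $P^+_\inn(\La^M_E)$ in the second. The assertions follow from $\Int(\xi\kappa_\La)=\xi\kappa_{\La,\inn}$.

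(iii) In this case $G_E^+\subset G_\inn^+$. So $P^+(\La_E)=P^+_\inn(\La_E)$, and likewise for $\La^M$.
\end{proof}

\begin{Remark}
Take $\Omega$ trivial and $\Omega_\inn$ generated by $g\mapsto\bar g^{-1}$. Then (i) produces a $\beta$-extension for the classical group from an extension in $\GL(V)$ which is intertwined by all of $B^\times$.
\end{Remark}

\section{Application to Jacquet restriction}

\subsection{A product of Hilbert symbols}

We keep the situation of Theorem \ref{comparison}(ii). Let $V=\bigoplus_{j=-k}^kW^{(j)}$ be a self-dual decomposition into $\beta$-stable subspaces which splits $\La$. Assume that each $W^{(j)}+W^{(-j)}$ lies in one of the $Z_a$, as in \cite[\S2.2]{Bl}. The stabilizer $M$ of the $W^{(j)}$ in $G^+$ is then contained in $G_\inn^+$. Let $P=MU$ be the stabilizer of the flag formed by the $\bigoplus_{j\le h}W^{(j)}$, and let $U^-$ be opposite to $U$.

For an extension $\kappa$ of $\eta$, let $\mathbf r_P(\kappa)$ be the representation of
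$$J^+\cap M=(P^+(\La_E)\cap M)(J^1\cap M)$$
on the vectors fixed by $J^1\cap U$. We use the same notation in $G_\inn^+$. It gives representations of the same group, since $J^+_\inn\cap M=J^+\cap M$.

For a $\beta$-stable subspace $W$, let $\Phi_W\in F[T]$ be the characteristic polynomial of $\beta|W$. Write $\Phi_W=(T-\beta_i)^n\Psi$ in $E_i[T]$ with $\Psi(\beta_i)\ne0$, and put $\Phi^*_W(\beta_i)=\Psi(\beta_i)$. For $m\in G_E^+\cap M$ define
$$\{m\}_{j,h}=\prod_i\Big({\det}_{E_i}\big(m\,|\,W^{(j)}\cap V^i\big),\ \Phi^*_{W^{(h)}}(\beta_i)\Big)_{E_i}.$$
Let $\mathcal S$ be the set of pairs $(j,h)$ with $|h|<j$ such that $W^{(j)}$ and $W^{(h)}$ are non-zero and lie in different $Z_a$. Put
\begin{equation}\label{w}
\mathbf w(m)=\prod_{(j,h)\in\mathcal S}\{m\}_{j,h}\,\{m\}_{h,j}.
\end{equation}
This is a quadratic character of $G_E^+\cap M$, defined without any lattice sequence. We also view it as a character of $J^+\cap M$, trivial on $J^1\cap M$.

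\begin{Theorem}\label{hilbert}
For every extension $\kappa$ of $\eta$ to $J^+$, one has $\mathbf r_P(\kappa)\simeq\mathbf w\cdot\mathbf r_P(\Int(\kappa))$.
\end{Theorem}

\begin{proof}
Let $\tilde U$ be the unipotent radical of the stabilizer of the flag in $\tG$. The elements acting by $\pm1$ on each $W^{(j)}$ form a $2$-subgroup of $\tP(\La_E)$, whose only fixed point in $\tilde U$ is $1$. By (\ref{coprime}), $\tilde\theta_\La$ is trivial on $\tH^1\cap\tilde U$. So $\tJ^1\cap\tilde U$ is isotropic, and $\hat\theta$ restricts to a character of it. This character is trivial, by (\ref{coprime}) again. Hence $\eta(u)=\rho(u)$ for $u\in J^1\cap U$.

Let $\sV_U$, $\sV_M$, $\sV_{U^-}$ be the images of the intersections of $J^1$ with $U$, $M$, $U^-$. The block decomposition of $\tilde\sV$ gives $\sV=\sV_{U^-}\oplus\sV_M\oplus\sV_U$. These subspaces are $\Omega_\inn$-stable and $\sV_M\subset\sV_\inn$. So $\sV_\ext$ is the sum of two Lagrangians $\sV_{\ext,U}$ and $\sV_{\ext,U^-}$.

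It follows that the $(J^1\cap U)$-fixed space of $\eta$ is the tensor product of the $\sV_{\ext,U}$-fixed line of $\rho_\ext$ with the $(J^1_\inn\cap U)$-fixed space of $\eta_\inn$. The group $J^1\cap M$ acts on the second factor only. By (W2), $P^+(\La_E)\cap M$ acts on the line, through $\mathbb W$, by the quadratic character
$$\chi=\varepsilon_\La\,\varepsilon_{\La,\inn}\,\sgn(\,\cdot\,|\sV_{\ext,U}).$$
In view of (\ref{Int}), we must show that $\chi(s)=\mathbf w(s)$ for tame $s$.

By (\ref{hyperbolic}) and Proposition \ref{epsilon}, $\chi(s)=\Gamma_{\fg_\ext}(s)$. Let $\fu$ and $\fu^-$ be the intersections of $\fg_\ext$ with the Lie algebras of $U$ and $U^-$. Then $\fg_\ext=\fu\oplus\fu^-$, and the summands are isotropic for $f$, dual to each other, and stable under $s$ and $\delta$. Thus $\gamma(\fg_\ext(s))=1$. Since $\delta$ is skew, $D(\fu^-)=D(\fu)^\vee$. So (\ref{GammaD}) and (\ref{hyperbolic}) give
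\begin{equation}\label{chi}
\chi(s)=\tau\big(D(\fg_\ext),s\big)^{-1}=\sgn\big(s\,|\,D(\fu)\big).
\end{equation}

Projection identifies $\fu$ with $\bigoplus_{(j,h)\in\mathcal S}\Hom_F(W^{(j)},W^{(h)})$. On the summand indexed by $(j,h)$, the stabilizers of the lattice sequences in $\GL_E(W^{(j)})$ and $\GL_E(W^{(h)})$ act separately, and we compute the signature for each. Put $W_i=W^{(j)}\cap V^i$. Then
$$\Hom_F(W_i,W^{(h)})\simeq\Hom_{E_i}(W_i,E_i)\otimes_{E_i}(E_i\otimes_FW^{(h)}).$$
Here $\delta$ acts on the second factor, as $1\otimes\beta-\beta_i\otimes1$. On the part of that factor where it is bijective, its determinant over $E_i$ is $\pm\Phi^*_{W^{(h)}}(\beta_i)$.

Put $L_i=\La(0)\cap W_i$. As a module for the first stabilizer, we get
$$D\big(\Hom_F(W^{(j)},W^{(h)})\big)=\sum_iv_{E_i}\big(\Phi^*_{W^{(h)}}(\beta_i)\big)\,(L_i/\fp_{E_i}L_i)^\vee .$$
The signature of $s$ on $L_i/\fp_{E_i}L_i$ is the quadratic residue symbol of the unit $\det_{E_i}(s|W_i)$. So the first stabilizer contributes $\{s\}_{j,h}$. In the same way the second contributes $\{s\}_{h,j}$. With (\ref{chi}), this gives $\chi(s)=\mathbf w(s)$.
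\end{proof}

Suppose now that the decomposition is properly subordinate to the stratum \cite[\S5]{S5}. Then $J^+=(J^+\cap M)J^1$, and likewise in $G_\inn^+$. So $\mathbf w$ is a character of $J^+_\inn$, and $\mathbf r_P$ is injective on extensions. We obtain Blondel's theorem in the following stronger form.

\begin{Corollary}\label{cor}
Let $\kappa$ and $\kappa'$ be extensions of $\eta$ to $J^+$ and of $\eta_\inn$ to $J^+_\inn$ with $\mathbf r_P(\kappa)\simeq\mathbf r_P(\kappa')$. Let $\La^M$ be any maximal sequence with $\fb_0(\La)\subset\fb_0(\La^M)$. If $\kappa$ is a $\beta$-extension relative to $\La^M$, then so is $\mathbf w\kappa'$. The converse holds if each $Z_a$ is a sum of some of the $V^i$.
\end{Corollary}

\begin{proof}
Theorem \ref{hilbert} gives $\Int(\kappa)\simeq\mathbf w\kappa'$. Apply Theorem \ref{comparison}.
\end{proof}

\subsection{The value of Blondel's signature}\label{secsign}

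We now take the setting of \cite[\S2.4]{Bl}. The stratum is skew, $k=1$, $Z_1=W^{(-1)}\oplus W^{(1)}$, and $Z_2=W^{(0)}$ is a sum of some of the $V^i$. Let $\La^M$ be maximal and split by the $W^{(j)}$. In this paragraph all lattices and graded pieces refer to $\La^M$. Blondel's character is
$$\mathbf w_U^M(m)=\sgn(m\,|\,\sV_{\ext,U^-})\qquad(m\in P^+(\La^M_E)\cap M).$$

\begin{Proposition}\label{signature}
One has
$$\mathbf w_U^M(m)=\mathbf w(m)\prod_{r\in\mathbb Z/e\mathbb Z,\ 2r=0}\sgn\Big(m\,\Big|\,\Hom_{k_F}\big(\gr_rW^{(1)},\gr_rW^{(0)}\big)\Big).$$
If $G^+$ is symplectic, then $\mathbf w_U^M=\mathbf w$.
\end{Proposition}

\begin{proof}
Here $\delta$ is bijective on $X=\fg_\ext$. The lattice $L_1=\fJ^1\cap X$ is good for the alternating form, with $\bar L_1=\sV_\ext$, by (\ref{lattice}). The lattice $L_2=\fa_0\cap X$ is good for $f$, with dual $\fa_1\cap X$. Thus $\bar L_2=Y+Y^\vee$, where
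$$Y=\bigoplus_{r\in\mathbb Z/e\mathbb Z}\Hom_{k_F}\big(\gr_rW^{(1)},\gr_rW^{(0)}\big).$$
Apply $\tau(\,\cdot\,,s)$ to (\ref{key}), for $s$ tame, and use (\ref{hyperbolic}) and (\ref{chi}). This gives an equality of quadratic characters
$$\mathbf w_U^M=\mathbf w\cdot\sgn(\,\cdot\,|Y)\cdot\sgn(\,\cdot\,|L_2/L_1).$$

As $\La^M$ is maximal, multiplication by a power of a uniformizer of $E_i$ identifies $\gr_r(W^{(j)}\cap V^i)$ with $\gr_{-r}(W^{(j)}\cap V^i)$ whenever $\gr_rV^i\neq0$. This identification commutes with $m$. So the terms $r$ and $-r$ of $Y$ have the same signature, and only those with $2r=0$ remain.

It also follows that, for $V^i\subset Z_1$, the module $\gr_rV^i$ is the sum of $\gr_r(W^{(1)}\cap V^i)$ and its dual. So it has even dimension over $k_{E_i}$, and $m$ has signature $1$ on it. Now projection identifies $L_2/L_1$ with the component of $\fa_0/\fJ^1$ in $\Hom_F(Z_2,Z_1)$. Each composition factor of this $\fb_0$-bimodule has the form $\gr_rV^i\otimes_{k_{E_i}}Y'$, with $V^i\subset Z_1$ and $Y'$ a right module. By the two properties just noted, $m$ has signature $1$ on such a tensor product. So $\sgn(\,\cdot\,|L_2/L_1)$ is trivial.

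Finally, suppose that $G^+$ is symplectic and $2r=0$. Then $\gr_rW^{(0)}$ has an $m$-invariant symplectic form. It has even dimension and $m$ has determinant $1$ on it, so the remaining factors are trivial.
\end{proof}

\subsection{Examples}

\begin{Example}
In \S\ref{secsign}, let $G^+$ be symplectic, $\dim W^{(1)}=1$ and $\beta|Z_1=0$. The element $\beta_2=\beta|Z_2$ is then invertible, and otherwise arbitrary. Let $m$ act by $a\in\fo_F^\times$ on $W^{(1)}$ and trivially on $Z_2$. For every $\La^M$,
$$\mathbf w_U^M(m)=(a,\det\beta_2)_F .$$
In the example computed in \cite[\S2.4]{Bl}, $\det\beta_2$ has odd valuation, and we recover the non-trivial character found there. The argument of \cite[\S3.4]{Bl} now applies to every supercuspidal representation $\sigma$ of $\Sp(Z_2)$ built on an invertible $\beta_2$. The self-dual character $\chi$ of $F^\times$ for which $\chi|\cdot|\otimes\sigma$ induces reducibly is ramified exactly when $\det\beta_2$ has odd valuation.
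\end{Example}

\begin{Example}
In \S\ref{secsign}, let $G^+$ be orthogonal, and let $W^{(1)}$ be a line over a ramified quadratic extension $E_1$ of $F$. Let $m$ act by $a\in\fo_{E_1}^\times$ on $W^{(1)}$ and trivially on $Z_2$. The jumps of $\La^M$ in $W^{(1)}$ are congruent either to $0$ or to $e/4$ modulo $e/2$. The product in Proposition \ref{signature} is $(\frac a{k_F})^{\dim Z_2}$ in the first case and $1$ in the second. So in odd dimension the signature really depends on $\La^M$. The single character $\mathbf w$ nevertheless serves for both choices in Corollary \ref{cor}.
\end{Example}

\begin{Example}
Here is a case in which $Z_1$ has no $\beta$-stable Lagrangian. Let $G^+$ be symplectic, and let $Z_1$ be a line over an unramified quadratic extension $E_1=F[\beta_1]$. Assume $\Phi_{Z_2}(\beta_1)\ne0$, and let $v$ be its valuation. Let $s\neq\pm1$ be a tame element of norm $1$ in $E_1$, acting trivially on $Z_2$.

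The space $\fg_\ext\simeq E_1\otimes_FZ_2$ is split for $f$. The element $s$ acts on it as a scalar, and $\det_{E_1}\delta=\pm\Phi_{Z_2}(\beta_1)$. With $q=|k_F|$, Theorem \ref{comparison}(i) gives, for every $\La$,
$$\tr\mathbb W(s)=\Big(\frac{-N_{E_1/F}(1-s)}{k_F}\Big)^{v}=\big(-s^{(q+1)/2}\big)^{v}.$$
\end{Example}

\begin{Example}\label{converse}
The converse in Corollary \ref{cor} can fail when two summands share a block. Let $G^+$ be the unramified unitary group in three variables and $\beta=0$. Let $Z_1=W^{(-1)}\oplus W^{(1)}$ be a hyperbolic plane, let $\La$ define an Iwahori subgroup, and let $\La^M$ have reductive quotient $\mathrm U_3(k_0)$. Then $\kappa_\La$ and $\mathbf w$ are trivial.

Take a non-trivial character $\mu$ of the norm one subgroup of $k_F^\times$. Let $\kappa$ and $\kappa'$ be inflated from the character $\operatorname{diag}(a,u,\bar a^{-1})\mapsto\mu(u)$ of the finite torus. This character extends to $\mathrm U_2(k_0)\times\mathrm U_1(k_0)$, so $\kappa'$ is a $\beta$-extension relative to $\La^M$. It does not factor through the determinant, so it does not extend to $\mathrm U_3(k_0)$. Hence $\kappa$ is not a $\beta$-extension relative to $\La^M$.
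\end{Example}

\end{document}
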